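# A short proof of boundary integrability for Koszul connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong proved that a formally integrable connection has a holomorphic frame, gaining half a derivative, near a $C^2$ boundary point that is strongly pseudoconvex or has three negative Levi eigenvalues. We give a short proof based on a linear contraction. It needs only two negative eigenvalues, which answers a question of Gong.

## 1. Introduction

Let $\Lambda^r$, $r>0$, be the Hölder–Zygmund classes. Put $\Lambda^0=L^\infty$ and $\Lambda^\infty=C^\infty$. Derivatives are taken in the sense of distributions.

**Theorem.** *Let $M\subset\mathbb C^n$ be a domain with $C^2$ boundary whose Levi form at $\zeta_0\in\partial M$ has either $n-1$ positive or at least two negative eigenvalues. Let $0\le r\le\infty$. Let $\omega$ be a square matrix of $(0,1)$-forms on $M$ near $\zeta_0$, of class $\Lambda^r$ up to the boundary, with $\bar\partial\omega=\omega\wedge\omega$. Then on a neighborhood $U$ of $\zeta_0$ in $\overline M$ there is an invertible matrix $A\in\Lambda^{r+1/2}(U)$ with*
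$$\bar\partial A+A\omega=0\quad\text{on }U\cap M.\tag{1}$$

This contains the main theorem of [G1, Theorems 1.1 and 6.1]. Indeed, let $E$ be a Lipschitz (resp. $\Lambda^{r+1}$) bundle over $\overline M$ with an $L^\infty$ (resp. $\Lambda^r$) connection. Let $\omega$ be the $(0,1)$-part of the connection form in a local frame $e$. The $(0,2)$-curvature is $\bar\partial\omega-\omega\wedge\omega$, and (1) says that the frame $Ae$ is holomorphic. So if this curvature vanishes, $E|_U$ has a holomorphic structure of class $C^{1/2}$ (resp. $\Lambda^{r+1/2}$) with respect to its original structure.

**Previous results.** The interior theorem is due to Koszul and Malgrange [KM]. Teleman [Te] treated smooth data at smooth pseudoconvex boundaries. Gong [G1] proved the Theorem with three negative eigenvalues in place of two, and with two for line bundles. He left two eigenvalues in higher rank open. He also showed that the gain $1/2$ is sharp and that one negative eigenvalue does not suffice.

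Gong's proof is the only one I know. It runs a KAM iteration of rough gauge changes on shrinking domains. It uses local homotopy formulas on intersections of two or three domains, together with higher-order kernel estimates of the kind developed in [G2, G3, SY].

**What is new.** The case of two negative eigenvalues in higher rank is new. So is the proof, which has three parts.

1. Equation (1) is linear in $A$. One affine contraction on a fixed domain solves it (§3).
2. On a convex domain, dilations turn the classical $L^\infty\to C^{1/2}$ estimate into all the higher estimates (§4).
3. At a concave point, the frame comes from Laurent series and Hartogs' theorem. Its regularity comes from the one-variable Cauchy formula (§5).

We use no KAM scheme, no kernels on concave or piecewise smooth domains, and no higher-order estimates of boundary kernels. No result of [G1, G2, G3, SY] is used.

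Several devices are borrowed. Showing that an error vanishes because it solves a homogeneous equation is familiar from [NW]. Rescaling to make $\omega$ small is as in [GW, G1]. The dyadic sum in §4 is modeled on [Ry]. Section 5 uses Birkhoff factorization near the identity. Hartogs' theorem is used for regularity in [G1, G3]; here it gives existence.

## 2. Classical facts

**Function spaces** (see [St, Ch. V] and [Tr, §1.11]). Let $D$ be a bounded Lipschitz domain and let $m>s>0$, with $m$ an integer. The space $\Lambda^s(D)$ consists of the restrictions of functions in $\Lambda^s(\mathbb C^n)$. It is an algebra, is invariant under smooth coordinate changes, and equals $C^s(\overline D)$ for $s<1$.

**(Z1)** An equivalent norm is $\|u\|_s=\|u\|_\infty+[u]_s$. Here $[u]_s=\sup|y|^{-s}|\Delta_y^mu(x)|$, where $\Delta_y^m$ is the $m$-th difference and the supremum is over segments $[x,x+my]\subset D$.

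**(Z2)** For $0<t\le1$ one can write $u=u'+u''$ with $\|u'\|_\infty\lesssim t^s\|u\|_s$ and $\|u''\|_{C^m}\lesssim t^{s-m}\|u\|_s$. Hence $|\nabla^m(\chi_t*u)|\lesssim t^{s-m}\|u\|_s$ for a mollifier $\chi_t$ at scale $t$. The last bound also holds for $s=0$.

**(Z3)** (Hardy–Littlewood.) A bounded $u\in C^m(D)$ with $|\nabla^mu|\lesssim\operatorname{dist}(\cdot,\partial D)^{s-m}$ lies in $\Lambda^s(D)$.

**Interior regularity.** For a compactly supported $(0,1)$-form $f$, put $Kf=4\sum_j\partial_{z_j}(\mathcal N*f_j)$, where $\mathcal N$ is the fundamental solution of the Laplacian. If $f\in\Lambda^s$ with $s\ge0$, then $Kf\in\Lambda^{s+1}_{\rm loc}$. The function $u-Kf$ is harmonic wherever $\bar\partial u=f$. For $s>0$, scaling gives the Schauder estimate
$$[u]_{s+1;B(x,\delta/2)}\lesssim\delta^{-s-1}\|u-u(x)\|_\infty+\delta^{-s}\|\bar\partial u\|_\infty+[\bar\partial u]_s,\tag{2}$$
where the right side is taken on $B(x,\delta)$.

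**Two linear theorems.** Below, "closed" means $\bar\partial$-closed, and $q\ge1$.

**(L)** (Hörmander [Hö, Theorem 2.2.3].) On a bounded pseudoconvex domain, $\bar\partial$ has an $L^2$-bounded linear right inverse on closed $L^2$ forms of type $(0,q)$.

**(H)** (Henkin–Romanov [HR]; see [HL, §2.2].) Let $\varrho$ be a $C^2$ function on a closed ball, with positive definite real Hessian and positive on the boundary sphere. Suppose $D=\{\varrho<0\}$ is nonempty. Then $\bar\partial$ has a linear right inverse $H$ on bounded closed $(0,q)$-forms on $D$, with $\|Hf\|_{C^{1/2}}\le C\|f\|_\infty$. The constant is uniform under small $C^2$ perturbations of $\varrho$.

The Appendix recalls the short proof of (H), so that this uniformity can be checked.

## 3. Small connections

**Lemma 1.** *Let $X$ be $L^2(D)$, $L^\infty(D)$ or $C^s(\overline D)$, with $D$ bounded. Suppose $\bar\partial$ has linear right inverses $S$ and $T$ on closed $(0,1)$- and $(0,2)$-forms with coefficients in $X$, both of norm at most $C$ in $X$. Let $\omega$ be bounded, with $\bar\partial\omega=\omega\wedge\omega$, and let multiplication by $\omega$ have norm at most $\varepsilon$ in $X$. If $\varepsilon$ is small in terms of $C$, then (1) has a solution on $D$ with*
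$$A=I-S(A\omega),\qquad\|A-I\|_X\lesssim\varepsilon\|I\|_X.$$

*Proof.* Let $Z$ be the Banach space of matrices of closed $(0,1)$-forms with coefficients in $X$. For $f\in Z$ put
$$A=I-Sf,\qquad F=\bar\partial A+A\omega=A\omega-f.$$
The Leibniz rule, justified by mollifying $A$, gives
$$\bar\partial(A\omega)=\bar\partial A\wedge\omega+A\,\omega\wedge\omega=F\wedge\omega.$$
So $F\wedge\omega$ is closed, and
$$\Gamma f=A\omega-T(F\wedge\omega)$$
lies in $Z$. The map $\Gamma$ is affine, its linear part has norm $O(\varepsilon)$, and $\|\Gamma0\|\lesssim\varepsilon\|I\|$. Hence it has a fixed point $f$ with $\|f\|\lesssim\varepsilon\|I\|$.

At the fixed point, $F=T(F\wedge\omega)$. Thus $\|F\|\le C\varepsilon\|F\|$, so $F=0$ and $f=A\omega$. ∎

**Rescaling.** Choose holomorphic coordinates centered at $\zeta_0$ in which $M=\{\rho<0\}$ and
$$\rho=\operatorname{Re}z_n+L(z)+o(|z|^2),$$
with $L$ a Hermitian form. Write $z=(z',w)$ with $z'\in\mathbb C^d$. In the pseudoconvex case take $d=n-1$ and arrange $L(z',0)=|z'|^2$. In the concave case take $d=2$ and arrange $L(z',0)=-|z'|^2$. As $\varepsilon\to0$,
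$$\rho_\varepsilon(z):=\varepsilon^{-2}\rho(\varepsilon z',\varepsilon^2w)\longrightarrow\operatorname{Re}z_n\pm|z'|^2\tag{3}$$
in $C^2$ on bounded sets. On such sets, the pullback of the $1$-form $\omega$ is $O(\varepsilon)$ in $\Lambda^{s_0}$, where $s_0=\min(r,\frac12)$. It suffices to prove the Theorem in the rescaled coordinates for one small $\varepsilon$.

## 4. The pseudoconvex case

The next estimate is a special case of a theorem of Shi and Yao [SY]. We deduce it directly from (H).

**Lemma 2.** *Let $D$ be as in (H). There is a linear right inverse $S$ of $\bar\partial$, independent of $s$, that maps closed $(0,1)$-forms in $\Lambda^s(D)$ boundedly to $\Lambda^{s+1/2}(D)$ for every $s>0$. For $s\le\frac12$, its norm $C^s\to C^{1/2}$ is bounded in terms of $n$, $s$, $\operatorname{diam}D$ and $\|H\|$.*

*Proof.* Assume $0\in D$ and $\|f\|_s\le1$. Put $\phi_t(z)=e^{-t}z$. By [St, Ch. VI, §3.2] there is a rapidly decreasing function $\psi$, supported in $[1,\infty)$, with $\int\psi(a)P(a)\,da=P(0)$ for every polynomial $P$. The forms
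$$f_t=\int\psi(a)\,\phi_{ta}^*f\,da$$
converge uniformly to $f$ as $t\to0$.

Let $t$ run over $1,\frac12,\frac14,\dots$. Put $\eta(a)=\psi(a+1)-\frac12\psi(\frac{a+1}2)$, and define closed forms on $D$ by
$$g_1=\int_0^\infty\psi(a+1)\,\phi_a^*f\,da,\qquad g_t=\int_0^\infty\eta(a)\,\phi_{ta}^*f\,da\quad(t<1).$$
Then $f_1=\phi_1^*g_1$ and $f_t-f_{2t}=\phi_t^*g_t$ for $t<1$. Hence $f=\sum_t\phi_t^*g_t$.

Fix an integer $m>s+1$. By (Z2) and Taylor's formula, $\phi_{ta}^*f$ is a polynomial in $a$ up to an error $O(t^s(1+a^m))$. All moments of $\eta$ vanish. Also, $\phi_{ta}^*$ does not increase the norm in (Z1). Therefore
$$\|g_t\|_\infty\lesssim t^s,\qquad\|g_t\|_s\lesssim1.$$
Define
$$u_t=Hg_t,\qquad Sf=\sum_tu_t\circ\phi_t.$$
Since $\|u_t\|_{C^{1/2}}\lesssim t^s$, the series converges in $C^{1/2}$, and $\bar\partial Sf=f$. For $s\le\frac12$, the bound on $\|g_t\|_\infty$ needs only $\int\eta=0$ and $|\phi_{ta}^*f-f|\lesssim(ta)^s\|f\|_{C^s}$. This proves the last assertion.

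By convexity, $\phi_t(D)$ has distance at least $ct$ from $\partial D$. Apply (2) to $u_t$ on balls of radius $ct$ centered in $\phi_t(D)$. The right side is $O(t^{-1/2})$. Consequently
$$|\Delta_y^m(u_t\circ\phi_t)|\lesssim\begin{cases}|y|^{s+1}t^{-1/2}&\text{if }ct>2m|y|,\\ |y|^{1/2}t^{s}&\text{otherwise,}\end{cases}$$
where the second line is the $C^{1/2}$ bound. Summing the two geometric series gives $|\Delta_y^mSf|\lesssim|y|^{s+1/2}$. ∎

**Proof of the Theorem in the pseudoconvex case.** Let $p=(0,\dots,0,1)$ and $V=B(p,1)$. The Cayley map $\Psi(z)=(z',z_n-1)/(z_n+1)$ is biholomorphic near $\overline V$, and $\Psi(p)=0$. Choose a smooth convex $\theta\ge0$ that vanishes near $p$ and exceeds $1$ on $\partial V$. By (3),
$$\varrho_\varepsilon:=|z_n+1|^2\,\rho_\varepsilon\circ\Psi+\theta\longrightarrow|z|^2-1+\theta\quad\text{in }C^2(\overline V).$$
In the new coordinates, $D=\{\varrho_\varepsilon<0\}$ lies in $M$ and coincides with $M$ near $p$. Statement (H) holds on $D$ uniformly in $\varepsilon$, and $\omega=O(\varepsilon)$ in $X=\Lambda^{s_0}(D)$.

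Apply Lemma 1 with $T=H$. If $r=0$, take $S=H$. Otherwise take $S$ from Lemma 2. For small $\varepsilon$ we obtain an invertible solution of (1) with $A=I-S(A\omega)\in C^{1/2}$.

If $A\in\Lambda^s$ with $0<s\le r$, then $A\omega\in\Lambda^s$, so the same identity gives $A\in\Lambda^{s+1/2}$. By induction, $A\in\Lambda^{r+1/2}(D)$. This includes $r=\infty$. ∎

## 5. The concave case

Change the signs of $\rho_\varepsilon$ and $z_n$, and drop the subscript. We may then assume that
$$M=\{|z|<10:\rho>0\},\qquad\|\omega\|_\infty=O(\varepsilon),$$
where $\rho$ is as $C^2$-close as we wish to $\operatorname{Re}z_n+|z_1|^2+|z_2|^2$.

In particular, $\rho$ is strongly convex in $z'=(z_1,z_2)$. Given $z=(z',w)\in M$, choose unitary coordinates $(\tau,\sigma)$ on $\mathbb C^2$ such that $d_{z'}\rho(z)$ is a nonnegative multiple of $d\operatorname{Re}\sigma$. Then, in the ball of radius $10$,
$$\rho(\zeta',w)\ge\rho(z)+\tfrac12|\zeta'-z'|^2\quad\text{whenever }\operatorname{Re}\sigma(\zeta')\ge\operatorname{Re}\sigma(z').\tag{4}$$

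A *small frame* is a continuous solution of (1) with $|A-I|\le C\varepsilon$. The constant $C$ will increase finitely many times. It never depends on $\varepsilon$ or on the points and neighborhoods chosen.

If $A$ and $A'$ are small frames, then $A'A^{-1}$ is holomorphic, by the Leibniz rule. So small frames obey the identity theorem.

### Frames along discs

**Lemma 3.** *Fix $G'\Subset G$, with $G$ bounded and pseudoconvex. Suppose $\bar\partial\omega=\omega\wedge\omega$ and $\|\omega\|_\infty=O(\varepsilon)$ on $G$. For small $\varepsilon$ there is a small frame on $G'$.*

*Proof.* Lemma 1 and (L) give a solution $A=I+u$ with $\|u\|_{L^2}\lesssim\varepsilon$. It satisfies $|\bar\partial u|\lesssim\varepsilon(1+|u|)$.

For a cutoff $\chi$ we have $\chi u=K\bar\partial(\chi u)$, and the kernel of $K$ is $O(|z|^{1-2n})$. By Young's inequality, a local $O(\varepsilon)$ bound for $u$ in $L^p$ gives one with $1/p$ lowered by $1/(4n)$. After $2n$ steps, $u=O(\varepsilon)$ on $G'$. Then $\bar\partial u$ is bounded there, so $u$ is continuous. ∎

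Now let $(\tau,q)\in\mathbb C\times\mathbb C^{n-1}$ be any unitary coordinates. Let $Q$ be a connected open set with $\{|\tau|\le6\}\times Q\subset M$.

Every $q_0\in Q$ has a neighborhood $V$ with a small frame $A_V$ on $\{|\tau|<5\}\times V$. To see this, pull $\omega$ back by $(\tau,q)\mapsto(\tau,q_0+\kappa q)$ with $\kappa$ small. This does not increase $\|\omega\|_\infty$, so Lemma 3 applies on the fixed domain $\{|\tau|<6,\ |q|<1\}$.

Let $A$ be a small frame on $\{\alpha<|\tau|<\beta\}\times Q$, where $\beta\le5$. Say that $A$ *fills in at $q$* if the Laurent series of $AA_V^{-1}(\cdot,q)$ has no negative powers. This does not depend on the choice of $A_V$, since two choices differ by an invertible factor holomorphic on the whole disc.

**Lemma 4.** *If $A$ fills in on a nonempty open subset of $Q$, then it extends to a small frame on $\{|\tau|<\beta\}\times Q$.*

*Proof.* The Laurent coefficients are holomorphic in $q$, and $Q$ is connected. So $A$ fills in everywhere. Each $AA_V^{-1}$ thus extends holomorphically to $\{|\tau|<\beta\}\times V$, and the extension is $I+O(\varepsilon)$ by the maximum principle. Multiply it on the right by $A_V$. The resulting local extensions of $A$ agree by the identity theorem. ∎

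Put $B=\{|w|<\frac18\}\subset\mathbb C^{n-2}$ and $N=\{|z'|<1\}\times B$.

### Step 1: a small frame on the shell $\{1<\max(|z_1|,|z_2|)<5\}\times B$

Take $\tau=z_1$ and $q=(z_2,w)$. Consider $P=\{|z_2|<5\}\times B$ and the Hartogs figure
$$Q=\{q\in P:\ |z_2|>\tfrac12\ \text{ or }\ \operatorname{Re}z_n>\tfrac1{16}\}.$$
Then $\{|z_1|\le6\}\times Q\subset M$, so the frames $A_V$ exist over $Q$.

Lemma 3 also gives a small frame $A_0$ on $\{\frac12<|z_1|<5\}\times P$, because a fixed, slightly larger product domain lies in $M$. We correct $A_0$ so that it fills in over $Q$.

Let $\mathcal W$ be the Banach algebra of matrix series $\sum_{j\in\mathbb Z}c_jz_1^j$ with $\sum|c_j|<\infty$. Let $\Pi$ be the projection onto negative powers. By Cauchy's estimates, $g=A_0A_V^{-1}$ is a holomorphic map $V\to\mathcal W$ with $g=I+O(\varepsilon)$. Consider the equation
$$\Pi\big((I+b)g\big)=0,\qquad b\in\Pi\mathcal W.\tag{5}$$
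It reads $b=-\Pi\big((I+b)(g-I)\big)$. By the Neumann series it has a unique solution, which is $O(\varepsilon)$ and holomorphic in $q$.

Changing $A_V$ multiplies $g$ on the right by an invertible matrix holomorphic on the disc. This leaves (5) unchanged. By uniqueness, $b$ is therefore a well-defined holomorphic map $Q\to\Pi\mathcal W$. By Hartogs' theorem, that is, by the Cauchy integral in $z_2$, it extends to $P$ with the same bound.

The series $b$ converges for $|z_1|\ge1$. So $A=(I+b)A_0$ is a small frame on $\{1<|z_1|<5\}\times P$. By (5) it fills in over $Q$, and by Lemma 4 it extends to $\{|z_1|<5\}\times Q$. These two sets cover the shell.

### Step 2: a small frame on $M\cap N$

Let $z=(z',w)\in M\cap N$, with $(\tau,\sigma)$ as in (4). By (4) and compactness, there are $c<\operatorname{Re}\sigma(z')$ and a ball $B_z\subset B$ about $w$ such that
$$Q_z=\{|\sigma|<3,\ \operatorname{Re}\sigma>c\}\times B_z$$
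satisfies $\{|\tau|\le6\}\times Q_z\subset M$. The set $C_z=\{|\tau|<3\}\times Q_z$ is a convex neighborhood of $z$.

The part of $C_z$ where $|\tau|>2$ or $|\sigma|>2$ lies in the shell. So $A$ is defined on $\{2<|\tau|<3\}\times Q_z$, and it fills in on the nonempty open set where $|\sigma|>2$. Lemma 4 gives a small frame $A_z$ on $C_z$. It equals $A$ where $|\tau|>2$ or $|\sigma|>2$, and in particular where $|\zeta'|^2>8$.

Suppose $C_z$ and $C_{\tilde z}$ share a point of $N$. In the $\mathbb C^2$-slice through that point, follow a real line on which $\operatorname{Re}\sigma$ and $\operatorname{Re}\tilde\sigma$ are both constant. This line reaches $\{8<|\zeta'|^2<9\}$ inside $C_z\cap C_{\tilde z}$. So $A_z=A=A_{\tilde z}$ on a nonempty open subset of the convex set $C_z\cap C_{\tilde z}$, and hence $A_z=A_{\tilde z}$ on all of it.

The $A_z$ therefore define a small frame on $M\cap N$, again called $A$.

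### Step 3: regularity

**Lemma 5.** *Let $0\le s<\infty$. If $u$ is bounded on $M\cap N$ and $\bar\partial u$ is locally of class $\Lambda^s$ on $\overline M\cap N$, then $u$ is locally of class $\Lambda^{s+1/2}$ on $\overline M\cap N$.*

*Proof.* Interior points are covered by §2, so we work near a boundary point. There $\rho$ is comparable to the distance to $\partial M$.

Extend $\bar\partial u$ locally to a compactly supported form $f\in\Lambda^s(\mathbb C^n)$, not necessarily closed. Put $v=Kf\in\Lambda^{s+1}_{\rm loc}$. Then $h=u-v$ and $g=\bar\partial h=f-\bar\partial v$ are harmonic in $M$ near our point.

Fix an integer $m>s+1$. By the mean value property, $g=\chi_t*g$ near $z$, where $\chi_t$ is a radial mollifier and $t$ is a small multiple of $\rho(z)$. Applying (Z2) to $f$ and $v$ gives
$$|\nabla^mg(z)|\lesssim\rho(z)^{s-m}.$$

By (4), for each $z$ there is a unit vector $e$, along the $\tau$-axis, with $\rho(z+\lambda e)\ge\rho(z)+\frac12|\lambda|^2$. Apply the Cauchy–Pompeiu formula to each $m$-th derivative of $h$ on the disc $\{z+\lambda e:|\lambda|\le\delta\}$, with $\delta$ small and fixed. The boundary circles stay in a compact set on which $h$ is smooth. Hence
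$$|\nabla^mh(z)|\lesssim1+\int_{|\lambda|<\delta}\frac{|\nabla^mg(z+\lambda e)|}{|\lambda|}\,d^2\lambda\lesssim1+\int_0^\infty(\rho(z)+t^2)^{s-m}\,dt\lesssim\rho(z)^{s+\frac12-m}.$$
By (Z3), $h$ is of class $\Lambda^{s+1/2}$ near the point. So is $u=h+v$. ∎

Since $\bar\partial A=-A\omega$ is bounded, Lemma 5 gives $A\in\Lambda^{1/2}$ locally on $\overline M\cap N$. The bound $A=I+O(\varepsilon)$ persists on the boundary, so $A$ is invertible there.

If $A\in\Lambda^s$ locally, with $s\le r$, then $\bar\partial A\in\Lambda^s$, and Lemma 5 gives $A\in\Lambda^{s+1/2}$. The set $N$ does not change during this induction. Thus $A\in\Lambda^{r+1/2}$ near $0$, also for $r=\infty$. The Theorem is proved. ∎

## Appendix: the classical estimate (H)

For $\zeta\in\partial D$ and $z\in D$, let $\Phi=\sum_j\varrho_{\zeta_j}(\zeta)(\zeta_j-z_j)$. For closed $f\in C^1(\overline D)$, the Koppelman–Leray formula [CS, §11.2] gives $f=\bar\partial Hf$, where $Hf$ is a sum of two integrals.

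The first is the Bochner–Martinelli integral over $D$. Like $K$, it maps $L^\infty$ to $\Lambda^1\subset C^{1/2}$.

The second is an integral of $f$ over $\partial D$. Its kernel is a sum of terms
$$a(\zeta)\,(\bar\zeta_j-\bar z_j)\,\Phi^{-l}\,|\zeta-z|^{2l-2n},\qquad1\le l\le n-1,$$
with $a$ bounded in terms of $\|\varrho\|_{C^2}$. Let $\delta=\operatorname{dist}(z,\partial D)$. Strong convexity gives $\delta+|\zeta-z|^2\lesssim|\Phi|\lesssim|\zeta-z|$. So the $z$-gradient of the kernel is $O(|\Phi|^{-2}|\zeta-z|^{3-2n})$.

Take unitary coordinates centered at a boundary point nearest to $z$, with normal direction $\operatorname{Re}\zeta_n$. Near that point, $x=(\zeta_1,\dots,\zeta_{n-1})$ and $y=\operatorname{Im}\zeta_n$ are coordinates on $\partial D$. We have $|y|\lesssim|\operatorname{Im}\Phi|+|\zeta-z|^2\lesssim|\Phi|$. The gradient of the second integral is therefore at most a constant times
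$$\|f\|_\infty\Big(1+\int_{\mathbb C^{n-1}}\int_{\mathbb R}\frac{dy\,dx}{(\delta+|y|+|x|^2)^2\,|x|^{2n-3}}\Big)\lesssim\delta^{-1/2}\|f\|_\infty.$$
Now (Z3) gives the $C^{1/2}$ bound. Every constant here is uniform under small $C^2$ perturbations of $\varrho$.

If $f$ is only bounded and closed, dilate and mollify it. This gives closed forms $f_\nu\in C^\infty(\overline D)$ that converge to $f$ as distributions, with $\|f_\nu\|_\infty\le\|f\|_\infty$. By Arzelà–Ascoli, $Hf_\nu$ has a uniform limit along a fixed free ultrafilter. Call it $Hf$. It is linear in $f$, solves $\bar\partial Hf=f$, and obeys the same bound. ∎
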